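# Infrared finiteness of the exact vertex functions of three-dimensional scalar theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a renormalization group (RG) improved one-loop approximation, Codello and Tonero found that the four-point function of three-dimensional $\mathbb Z_2$ scalar theory stays finite along the critical trajectory. We prove this for the exact theory. At non-exceptional momenta, the one-particle-irreducible (1PI) four-point vertex is bounded by a constant times the bare coupling, uniformly in the overall momentum scale, the mass and the lattice spacing. In the ultraviolet it tends to the bare coupling. All higher vertices are finite and smooth at such momenta and obey scaling bounds. For the critical Ising model, the four-point vertex vanishes as a power of the momentum.

## I. Introduction

Massless $\varphi^4$ theory in three dimensions has no ordinary perturbation series. The one-loop correction to the coupling $\lambda$ grows like $\lambda^2/k$ at small momentum $k$, and higher orders are infrared (IR) divergent even at nonzero momenta [1]. Codello and Tonero [2] obtained an IR finite four-point function by inserting running couplings into a one-loop integral. The functional RG offers more refined approximations [3], but none of these computations controls its error.

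Rigorous results are of a different kind. Finiteness at non-exceptional momenta is known order by order in four dimensions [4]. Eckmann and Epstein [5] connected Euclidean positivity with momentum-space analyticity in the continuum. Correlation inequalities bound the zero-momentum coupling of the massive theory [6–8], but the resulting absolute bound on the Fourier transform diverges at criticality. Duminil-Copin and Panis [9] proved $\eta\le1/2$ at fixed lattice spacing, provided $\eta$ exists. Sharper position-space estimates have recently been obtained for the Ising model (see [10]). We know of no nonperturbative pointwise bound on the momentum-space vertices of the critical theory.

In this paper we prove such bounds. Let $\hat G_k=\hat G(k,0,0)$ be the exact propagator, $\chi$ the susceptibility, and $|\cdot|$ the maximum norm. Fix $0<\delta<1$. Momenta $p_1,\dots,p_n$ with zero sum are *non-exceptional at scale $k$* if
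$$\delta k\le|p_I|\le k,\qquad p_I=\sum_{i\in I}p_i,$$
for every nonempty proper subset $I$. Take any lattice spacing $a$, any $\lambda>0$, any bare mass at or above the critical one, and any $0<k\le1/a$. We show that the 1PI vertices at such momenta, and their momentum derivatives, satisfy
$$|\partial^\alpha\Gamma^{(n)}(p)|\lesssim k^{3-|\alpha|}\,(k^3\hat G_k)^{-n/2},\tag{1}$$
and that
$$\hat G_k^{-1}\lesssim\chi^{-1}+k^{3/2}(k+\lambda)^{1/2}.\tag{2}$$
Our main result is
$$\boxed{\;|\Gamma^{(4)}(p)|\lesssim\frac{\lambda}{1+\lambda k^3\hat G_k^2}\le\lambda\;}\tag{3}$$
It is accompanied by the ultraviolet (UV) estimate, valid for every $\varepsilon>0$,
$$|\Gamma^{(4)}(p)-\lambda|\lesssim\lambda\,(\lambda/k)^{1-\varepsilon}\qquad\text{if }k\ge\lambda\text{ and }\chi^{-1}\le2k^2.\tag{4}$$
The constants hidden in $\lesssim$ depend only on $n,\alpha,\delta,\varepsilon$.

The quantity $k^3\hat G_k^2$ measures the contribution of the momentum shell $k$ to the bubble diagram. With a free propagator, the middle expression in (3) becomes $\lambda k/(k+\lambda)$. Up to a numerical coefficient, this is the running coupling used in [2].

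The idea is to make the Fourier sums converge by oscillation instead of decay, using the smoothness that reflection positivity provides. We explain this in general first and then apply it to the model. From now on $a=1$; dimensional analysis restores $a$ in (1)–(4).

## II. The method

Consider a translation invariant measure for a real field on $\mathbb Z^3$ that is reflection positive in the planes $x_\mu\in\frac12\mathbb Z$ and $x_\mu\pm x_\nu\in\mathbb Z$. Suppose that its connected functions $W_n$ decay exponentially. No bound will depend on the rate. Put
$$\hat W_n(p)=\sum_{x_1,\dots,x_{n-1}}W_n(x_1,\dots,x_{n-1},0)\,e^{i\sum_{j<n}p_j\cdot x_j}.$$

Write the transfer matrix along an axis as $e^{-E}$, and let $q$ be the transverse momentum. Appendix A shows that their joint spectrum lies in a cone,
$$|q|\le100\pi E.\tag{5}$$
It also derives the following consequence. Let $F$ and $F'$ depend on two half-spaces that are normal to an axis and a distance $t\ge2M\ell$ apart. If $\tau$ is the unit translation along *any* axis, then
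$$|\langle F\,(\tau^\ell-1)^MF'\rangle|\le C_M(\ell/t)^M\|F\|_2\|F'\|_2.\tag{6}$$

Set $\ell=\lfloor1/k\rfloor$ and introduce block fields
$$\Phi(z)=\ell^{-3}\sum_{y\in\{0,\dots,\ell-1\}^3}f(y)\,\varphi_{\ell z+y},\qquad|f|\le1.$$
Assume that all of them satisfy $\|\Phi\|_s\le C_s\sigma$ for every $s<\infty$. We claim that at non-exceptional momenta
$$|\partial^\alpha\hat W_n(p)|\lesssim k^{-3(n-1)-|\alpha|}\sigma^n.\tag{7}$$

Write $x_i=\ell z_i+y_i$, and use translation invariance to average the last point over the block $z_n=0$. Then $\partial^\alpha\hat W_n$ is a finite linear combination of terms
$$\ell^{3(n-1)+|\alpha|}\sum_{z_1,\dots,z_{n-1}}e^{i\ell\sum_jp_j\cdot z_j}\,P(z)\,\mathcal W(z).\tag{8}$$
Here $P$ is a monomial of degree at most $|\alpha|$, and $\mathcal W(z)$ is the cumulant of $n$ block fields $\Phi_i(z_i)$. The phases $e^{ip_i\cdot y}$ and powers of $y/\ell$ are absorbed into the weights $f_i$. In particular $|\mathcal W|\lesssim\sigma^n$.

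Take $M=3n+|\alpha|$ and insert a smooth partition of unity in $z$. One piece covers a large fixed ball and contributes $O(\sigma^n)$ to the sum. The others have the form $\psi(z/R)$, where $R$ is a large power of 2 and $\psi$ belongs to a fixed finite family. Each $\psi$ is supported in $\frac12\le|z|\le2$, in a set of diameter at most $1/(16n)$.

At a point in the support of such a piece, the numbers $z_1^\mu,\dots,z_n^\mu$ have a gap of at least $R/(2n)$ for some axis $\mu$. Let $I$ label the points on the side of the gap that does not contain $z_n$. The two groups of blocks stay $R/(4n)$ apart throughout the support, even after $M$ unit shifts.

Choose an axis $\nu$ with $|p_I^\nu|\ge\delta k$. Let $D$ be the finite difference under $z_i\to z_i+e_\nu$ for all $i\in I$. A cumulant is a sum of products of moments. Each such product is a single moment of independent copies of the field, whose joint law is again reflection positive. Hence (6) gives
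$$|D^j\mathcal W|\lesssim R^{-j}\sigma^n\qquad(j\le M).$$

Since $|e^{i\ell p_I^\nu}-1|\ge\delta/4$, we can sum by parts $M$ times. By the Leibniz rule, the piece contributes at most
$$C\,R^{3(n-1)+|\alpha|-M}\sigma^n=C\,R^{-3}\sigma^n.$$
Summing over $R$ proves (7). The same proof works if the upper limit on $|p_I|$ is $2k$.

## III. The model

The action is
$$S=\frac12\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2+\sum_x\Big(\frac r2\varphi_x^2+\frac\lambda{4!}\varphi_x^4\Big).$$
We take the infinite-volume limit with the field set to zero outside a box. Let $G$ be the two-point function and $\chi=\sum_xG(x)$. On $(r_c,\infty)$ the susceptibility decreases continuously from $\infty$ to $0$, and connected functions decay exponentially. The critical state is the monotone limit $r\downarrow r_c$. All these states have the reflection positivity required above [11,12].

We use the following published inequalities.

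* **Griffiths [11].** Moments are nonnegative, and they decrease when a local mass increases or a bond is removed.
* **Gaussian inequality [13].** For weights $f\ge0$, $\langle\Phi^{2j}\rangle\le(2j-1)!!\,\langle\Phi^2\rangle^j$.
* **Monotonicity [14].** $G(|x|_1e_1)\le G(x)\le G(|x|e_1)$.
* **Infrared bound [12].** $\hat G(p)\lesssim|p|^{-2}$ and $G(x)\lesssim(1+|x|)^{-1}$.
* **Tree bound [6,7].** $0\le-W_4\le\lambda T$, where $T(x_1,\dots,x_4)=\sum_z\prod_iG(x_i-z)$.
* **Ding–Song–Sun [15].** The connected two-point function in an external field of arbitrary signs is at most its zero-field value.

Expanding the last inequality to second order in the field gives
$$W_4(x,y,F,F):=\sum_{z,w}W_4(x,y,z,w)F(z)F(w)\le0\tag{9}$$
for real $F$ of any sign. This also holds when $r$ depends on the site.

Let $r>r_c$. The spectral representation reads
$$\hat G(p_1,q)=\int\frac{\sinh E}{\cosh E-\cos p_1}\,d\rho_q(E),\qquad\rho_q\ge0.\tag{10}$$
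Thus $\hat G$ decreases and $(1-\cos p_1)\hat G$ increases with $|p_1|$, as noted in [12]. By (5), $\hat G(p_1,q)\gtrsim\hat G(0,q)$ whenever $|p_1|\le|q|$. Applying this to the two smaller components of $p$, we obtain
$$\hat G(p)\asymp\hat G_{|p|},\qquad\hat G_k\le\hat G_{k'}\lesssim(k/k')^2\hat G_k\quad(k'\le k\le\pi).\tag{11}$$

Let $\sigma^2$ be the variance of the block field with $f=1$. By the Griffiths and Gaussian inequalities, this $\sigma$ satisfies the assumption of Section II. Moreover,
$$\sigma^2\asymp k^3\hat G_k.\tag{12}$$
To see this, write $\sigma^2$ as the integral of $\hat G$ against the squared form factor of the block. On $|p|\le k$ the form factor is of order one, and (11) gives both bounds. On $|p|>k$ we use $\hat G(p)\lesssim\hat G_k$ and Parseval's identity.

Equation (7) now becomes
$$|\partial^\alpha\hat W_n|\lesssim k^{3-|\alpha|}(\hat G_k/k^3)^{n/2}.\tag{13}$$

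Inverting the Legendre transform expresses $\Gamma^{(n)}$ as a signed sum over trees. A tree has a connected function at each vertex and a factor $1/\hat G(p_I)$ on each edge, including the external edges. The momenta at every vertex are again non-exceptional. If the tree has $V$ vertices, its total valence is $n+2(V-1)$, so its size is at most
$$C\,k^{3V}(\hat G_k/k^3)^{n/2+V-1}\,\hat G_k^{-(n+V-1)}=C\,k^3(k^3\hat G_k)^{-n/2}.$$
By (11) and (13), each derivative costs at most $C/k$. This proves (1) for $r>r_c$.

As $r\downarrow r_c$, the functions $W_n$ converge boundedly, so $\hat W_n$ converge as distributions. Equation (13) and the infrared bound give convergence with all derivatives at non-exceptional momenta. The propagator has a positive limit by (2), which we prove next. It therefore suffices to establish (1)–(4) for $r>r_c$.

## IV. The phase diagram

We need to know how fast the propagator grows on trajectories that approach the critical one. Define the plane-to-plane correlation and the mass $m>0$ by
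$$g(j)=\sum_{x_\perp}G(j,x_\perp)=\int e^{-E|j|}\,d\rho_0(E),\qquad m=\inf\operatorname{supp}\rho_0.$$

We first show that the lightest state carries at least half of this spectral weight. The argument is a linear-response version of the compensating-field method described for the Ising model in [10].

Add a mass term $\frac v2\varphi^2$ on the plane $H=\{x_1=0\}$. For finitely supported functions of $x_1$, let $g_v(F,F')$ be the covariance per unit transverse area. By (9),
$$\partial_vg_v(F,F)=-g_v(F,\delta_0)^2-\tfrac12W_4^{v}(0,0,F,F)\ge-g_v(F,\delta_0)^2.$$
The sums converge absolutely because correlations decay exponentially. Consider
$$s(v)=\min_\gamma\,g_v(F+\gamma\delta_0,F+\gamma\delta_0).$$
At the minimizer, $g_v(F+\gamma\delta_0,\delta_0)=0$. Hence $s'(v)\ge0$.

Take $F=\delta_j+\delta_{-j}$. The limit $v\to\infty$ decouples the two half-spaces, so Griffiths' inequality gives $s(\infty)\le2g(0)$. On the other hand,
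$$s(0)=2g(0)+2g(2j)-4g(j)^2/g(0).$$
Therefore $g(2j)\le2g(j)^2/g(0)$. The numbers $y_j=2g(j)/g(0)$ satisfy $y_{2j}\le y_j^2$, and iteration gives $y_j\ge e^{-mj}$. Thus
$$g(j)\le g(0)e^{-mj},\qquad A:=\lim_{j\to\infty}e^{mj}g(j)=\rho_0(\{m\})\ge\tfrac12g(0).\tag{14}$$

The second ingredient is the reflection inequality of Duminil-Copin and Panis [9], in a form with explicit dependence on $\lambda$. Let $\theta$ be the reflection in $H$, and put $G^-(x,z)=G(x,z)-G(x,\theta z)$. Appendix B shows that, for $x_1>0$ and $y\in H$,
$$G(x,y)\le\sum_{u\in H}G^-(x,u+e_1)G(u,y)+\frac\lambda2\sum_{z_1>0}G^-(x,z)G(z,\theta z)G(z,y).\tag{15}$$
Take $x_1=d$, sum over $y$, and use (14):
$$\frac{g(d)}{g(0)}\le g(d-1)-g(d+1)+\frac\lambda2\sum_{j\ge1}\big[g(d-j)-g(d+j)\big]e^{-mj}G(2je_1).$$
Multiply by $e^{md}/A$ and let $d\to\infty$. Dominated convergence applies by (14). Using $1-e^{-2mj}\le2mj$, we find
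$$1\le g(0)\Big[2\sinh m+\lambda m\sum_{j\ge1}jG(2je_1)\Big].$$
The plane $H$ contains $8j$ points with $|x|_1=2j$. By monotonicity, the last sum is therefore at most $g(0)/8$. For $\zeta=g(0)\sinh m$ this gives
$$1\le2\zeta+\frac{\lambda\zeta^2}{8m},\qquad\text{hence}\qquad\zeta\ge\frac14\sqrt{\frac m{m+\lambda}}.$$

Equations (10) and (14) imply
$$\hat G_k\ge\frac{\zeta/2}{\cosh m-\cos k},\qquad\chi\le\frac\zeta{\cosh m-1}.$$
Put $\Omega(k)=k^{3/2}(k+\lambda)^{1/2}$. There is then a numerical constant $c_0>0$ such that
$$\chi\ge c_0/\Omega(m)\ \text{ if }m\le1,\qquad\hat G_k\ge\chi/4\ \text{ if }k\le m.\tag{16}$$

Given $r$ and $k\le1$, choose $r'\ge r$ with
$$\chi(r')=\min\{\chi(r),\,c_0/(2\Omega(k))\}.$$
The first part of (16) forces $m(r')>k$. The block variance decreases with $r$, so (12) and the second part of (16) give
$$\hat G_k(r)\gtrsim\hat G_k(r')\ge\chi(r')/4.$$
This proves (2). Together with (1), it makes every vertex finite at non-exceptional momenta, including at $r=r_c$.

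## V. The four-point function

### A. Ultraviolet regime

Let $k\ge\lambda$ and $\chi^{-1}\le2k^2$. By (2) and the infrared bound, $\hat G(p_i)\asymp k^{-2}$. Define
$$Y=W_4+\lambda T\ge0,\qquad\hat Y=(\lambda-\Gamma^{(4)})\prod_i\hat G(p_i).$$

The usual second-order skeleton bound on $Y$ [7] diverges logarithmically when $G(x)$ is estimated by $1/|x|$. Appendix C shows that one vertex can be confined to an arbitrary set $Q$:
$$\begin{aligned}Y\lesssim{}&\lambda\sum_{z\notin Q}\prod_iG(x_i,z)\\&+\lambda^2\sum_{\pi\in S_4}\sum_{z\in Q}\sum_wG(x_{\pi1},z)G(x_{\pi2},z)G(z,w)^2G(w,x_{\pi3})G(w,x_{\pi4}).\end{aligned}\tag{17}$$

Take $Q=\{|z|\le1/\lambda\}$ and $L\ge1/k$. The infrared bound gives
$$\sum_{|x|\le2L}G(x,z)\lesssim\frac{L^3}{L+|z|},\qquad\sum_w\frac{G(z,w)^2}{(L+|w|)^2}\lesssim\frac1{L+|z|}.$$
Using translation invariance to average over the fourth point, we obtain
$$\begin{aligned}\sum_{|x_1|,|x_2|,|x_3|\le L}Y(x_1,x_2,x_3,0)&\lesssim L^9\Big[\sum_{z\notin Q}\frac\lambda{(L+|z|)^4}+\sum_{z\in Q}\frac{\lambda^2}{(L+|z|)^3}\Big]\\&\lesssim L^9\lambda^2\log(2+k/\lambda).\end{aligned}\tag{18}$$

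To turn this into a pointwise estimate, convolve $\hat Y$ with a smooth kernel on $\mathbb R^9$. Choose the kernel to have integral one and vanishing moments of orders $1,\dots,M-1$. Let its support have radius $c\delta k/R$, with $c$ small and $R\ge1$.

By (13), $|\partial^\alpha\hat Y|\lesssim k^{-7-|\alpha|}$ near $p$. Taylor's formula shows that the convolution changes $\hat Y(p)$ by $O(k^{-7}R^{-M})$. In position space, the convolution multiplies $Y$ by a Schwartz function of width of order $R/k$. By (18), the convolved value is therefore $O\big((R/k)^9\lambda^2\log(2+k/\lambda)\big)$.

Removing the four propagators gives
$$|\Gamma^{(4)}-\lambda|\lesssim kR^{-M}+R^9\,\frac{\lambda^2}k\log(2+k/\lambda).$$
Taking $R=(k/\lambda)^{2/M}$ and $M>18/\varepsilon$ proves (4).

### B. The RG improved bound

Equation (1) gives $|\Gamma^{(4)}|\lesssim1/(k^3\hat G_k^2)$. To prove (3), it remains to show that $|\Gamma^{(4)}|\lesssim\lambda$. There are three cases.

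1. If $\chi^{-1}\ge\Omega(k)$, then (2) and (11) give $\hat G(p_i)\gtrsim\chi$. The tree bound gives $|\hat W_4|\le\lambda\chi^4$, and the claim follows.
2. If $\chi^{-1}<\Omega(k)$ and $k\le\lambda$, then (2) gives $k^3\hat G_k^2\gtrsim1/\lambda$, and (1) applies.
3. If $\chi^{-1}<\Omega(k)$ and $k>\lambda$, then $\chi^{-1}\le2k^2$, and (4) applies.

This proves (3).

The bounds survive the removal of the cutoff. Fix $\lambda$ and let $a\to0$ with $r=r_c(a)$. By the Arzelà–Ascoli theorem, along a subsequence the propagator and all vertices converge with all derivatives at non-exceptional momenta. Every such limit is massless, since $\hat G_k\gtrsim\lambda^{-1/2}k^{-3/2}$ for $k\le\lambda$. It is interacting by (4), and its four-point vertex obeys (3) at every scale.

In the closed-form approximation of [2], the loop correction cancels the bare coupling completely in the IR. Equation (3) gives a sufficient condition for this to happen in the exact theory. If $\hat G_k\gtrsim k^{-2+\eta}$ with $\eta<1/2$, then
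$$\Gamma^{(4)}=O(k^{1-2\eta}),$$
which is the exponent predicted by scaling.

For the critical nearest-neighbour Ising model on $\mathbb Z^3$, a recent result removes the need for a hypothesis. The derivations of (1) and (12) apply to this model unchanged. Huang, and Chang, Liu, Ma and Xu, proved that
$$B(R):=\sum_{|x|\le R}G(x)^2\lesssim R^3G(Re_1)^2.\tag{19}$$
We take this statement from [10], where it is labelled (UB).

By monotonicity, $\sigma^2\ge G(3\ell e_1)$. Equations (12) and (19) then give $k^3\hat G_k^2\gtrsim B(1/k)$. Also, for large $R$, the shell $R/6<|x|\le R/3$ contributes at least $cR^3G(Re_1)^2\gtrsim B(R)$ to $B(R)$. Hence $B(R/6)\le(1-c')B(R)$, and $B$ grows at least as a power. From (1) we conclude that, for some $\kappa>0$,
$$|\Gamma^{(4)}_{\rm Ising}(p)|\lesssim\frac1{B(1/k)}\lesssim k^\kappa.$$

## VI. Outlook

The IR finiteness found in [2] holds in the exact theory, at every coupling and uniformly in the cutoff. The functional form of the improved coupling survives as an upper bound with the exact propagator, and all higher vertices obey scaling bounds.

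Several questions remain. We have not computed the constants or the coefficient of the $\lambda^2/k$ correction, and we have no matching lower bound in the IR. Vanishing at small momentum is proved for the Ising model, but only conditionally for $\varphi^4$. The broken phase and exceptional momenta are not covered. Some dependence on $\delta$ is expected, since scaling theory predicts that the forward limit diverges with the specific heat.

## Appendix A: The spectral cone

Let $e$ be a unit axis vector or a face diagonal $e_\mu\pm e_\nu$. The translation $\tau_e$ is the product of the reflections in two consecutive admissible planes. It therefore acts as a positive contraction on the Osterwalder–Schrader space of the half-space $e\cdot x\ge0$. The norm on that space is at most the $L^2$ norm.

If $F$ depends on $e\cdot x\le0$ and $F'$ on $e\cdot x\ge0$, the spectral theorem gives
$$|\langle F\,\tau_e^s(\tau_e^K-1)^MF'\rangle|\le(KM/s)^M\|F\|_2\|F'\|_2.\tag{A1}$$

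Now work in the space for $e_1$, where $\tau_{e_1}=e^{-E}$ and $\tau_{e_2}=e^{iq}$. Let $F$ be a local function in $x_1\ge0$ with joint spectral measure $\nu$, and put $e_\pm=e_1\pm e_2$. Then
$$\int e^{-tE}|e^{-KE+iKq}-1|^{2M}d\nu=\langle\theta\bar F\;\tau_{e_1}^t(\tau_{e_+}^K-1)^M(\tau_{e_-}^K-1)^MF\rangle.$$
The function $(\tau_{e_-}^K-1)^MF$ has norm at most $2^M\|F\|_2$. Since $e_+\cdot e_-=0$, its support has the same extent along $e_+$ as that of $F$. We may therefore apply (A1) with $e=e_+$ and $s=t/2-O(1)$, where $O(1)$ depends only on $F$.

For $t=40KM$ and large $M$, the resulting bound is $8^{-M}\|F\|_2^2$. Letting $M\to\infty$ gives
$$e^{-40KE}|e^{-KE+iKq}-1|^2\le\tfrac18$$
on the support of $\nu$, for every integer $K\ge1$.

This forces $\cos Kq>0$ whenever $KE\le1/100$. The multiples of $q$ cannot jump over the interval where the cosine is negative, so $K|q|<\pi/2$ for all such $K$. Hence $|q|\le100\pi E$ when $E\le1/100$, and for larger $E$ this is trivial. Local functions are dense, which proves (5).

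By (5), the operators $e^{-tE}(e^{i\ell q}-1)^M$ and $e^{-tE}(e^{-\ell E}-1)^M$ have norms at most $C_M(\ell/t)^M$. This is (6). If $\tau$ moves $F'$ towards $F$, first write $(\tau^\ell-1)^M=\tau^{M\ell}(1-\tau^{-\ell})^M$ and use $t\ge2M\ell$.

## Appendix B: Reflected currents

We follow the method of [9] and keep track of the constants. Consider a finite ferromagnetic Ising model with spins $\sigma_x$ and couplings $J$ on a vertex set $V_+\cup H\cup\theta V_+$. Assume that it is symmetric under $\theta$, that $\theta$ fixes $H$ pointwise, and that no edge joins $V_+$ to $\theta V_+$.

Fold a random current onto $V_+\cup H$ by superposing its two halves. Let $S\subset V_+$ be the set of vertices not connected to $H$ in the folded current. Write $Z^A[\mathcal E]$ for the weight of currents with sources $A$ that satisfy $\mathcal E$, divided by the total sourceless weight.

The switching lemma for reflected currents [9] uses only the symmetry of the graph. It states that
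$$Z^A[v\notin S]=Z^{A\triangle\{v,\theta v\}}[v\notin S]\qquad(A\subset V_+,\ v\in V_+).$$
It gives
$$Z^\emptyset[v\notin S]=\langle\sigma_v\sigma_{\theta v}\rangle,\qquad Z^{\{x,u\}}[x,u\in S]=\langle\sigma_x\sigma_u\rangle-\langle\sigma_x\sigma_{\theta u}\rangle.$$
The first identity is trivially true for $v\in H$ as well.

For $x\in S$ and $y\in H$, the Simon–Lieb inequality [16] reads
$$\langle\sigma_x\sigma_y\rangle\le\sum_{u\in S,\,v\notin S}J_{uv}\langle\sigma_x\sigma_u\rangle_S\langle\sigma_v\sigma_y\rangle.$$
Average this over sourceless currents with $x\in S$. Given $S$, the current inside $S$ is an unconstrained sourceless current. Multiplication by $\langle\sigma_x\sigma_u\rangle_S$ inserts sources at $x$ and $u$, and produces $Z^{\{x,u\}}[x,u\in S,\ v\notin S]$.

Now condition on the folded cluster of $x$. The remaining current is sourceless on a symmetric subgraph. By the first identity and Griffiths' inequality, it connects $v$ to $H$ with probability at most $\langle\sigma_v\sigma_{\theta v}\rangle$. Therefore
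$$(1-\langle\sigma_x\sigma_{\theta x}\rangle)\langle\sigma_x\sigma_y\rangle\le\sum_{u\in V_+,\,v}J_{uv}\big(\langle\sigma_x\sigma_u\rangle-\langle\sigma_x\sigma_{\theta u}\rangle\big)\langle\sigma_v\sigma_{\theta v}\rangle\langle\sigma_v\sigma_y\rangle.\tag{B1}$$

In the Simon–Griffiths construction [17], $\varphi_x$ is the limit of $b\sum_{i=1}^N\sigma_{x,i}$. Spins at the same site have coupling $J_N=N^{-1}(1+O(N^{-1/2}))$, and spins at neighbouring sites have coupling $b^2$. The quartic term in the entropy is $\varphi^4/(12b^4N^3)$, so $b^4N^3=2/\lambda$.

Multiply (B1) by $b^2$ and sum over the internal indices of $x$ and $y$. By exchangeability, each remaining spin becomes $\varphi/(bN)$, and $bN\to\infty$. The left side tends to $G(x,y)$. The three types of pair $u,v$ on the right have the following weights.

* At the same site: $N(N-1)J_N/(bN)^4\to\lambda/2$.
* At neighbouring sites with $v\in H$: $N^2b^2/(bN)^2=1$.
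* At neighbouring sites with $v\notin H$: $N^2b^2/(bN)^4\to0$.

This proves (15) in a symmetric box. Dominated convergence gives the infinite-volume statement for $r>r_c$.

## Appendix C: A localized skeleton inequality

For a nonnegative function $t$, let $G_t\le G$ be the propagator with $r$ replaced by $r+\lambda t_z/3$. The random-walk representation [7] supplies positive measures $\mathbb E_{xy}$ on such functions, of total mass $G(x,y)$. In finite volume they satisfy
$$W_4=-\sum_{j=2}^4\mathbb E_{x_1x_j}[(G-G_t)(x,y)],\qquad\mathbb E_{xy}[t_zF(t)]=\mathbb E_{xz}\mathbb E^t_{zy}[F(t+t')].\tag{C1}$$
In the first formula, $x,y$ are the two points other than $x_1,x_j$. In the second, $\mathbb E^t$ refers to the modified theory and integrates over $t'$.

The derivative of $G(x,y)$ with respect to the local mass $r_z$ is $-G(x,z)G(z,y)-\frac12W_4(z,z,x,y)$. Since $W_4\le0$,
$$0\le(G-G_t)(x,y)\le\frac\lambda3\sum_wt_wG(x,w)G(w,y).\tag{C2}$$
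The second formula of (C1), combined with (C2), gives
$$\begin{aligned}0\le G(x,z)G(z,y)-\mathbb E_{xy}[t_z]&\le\frac\lambda3\sum_wG(x,w)G(w,z)^2G(w,y),\\\mathbb E_{xy}[t_zt_w]&\le G(x,z)G(z,w)G(w,y)+(z\leftrightarrow w).\end{aligned}\tag{C3}$$
These bounds also reproduce $-W_4\le\lambda T$ for site-dependent masses.

To localize, note that Griffiths' inequality gives $G-G_t\ge G-G_{t1_Q}$. Interpolate along $\beta t1_Q$ with $0\le\beta\le1$. Bound the two propagators in the derivative from below by (C2), and its $W_4$ term by the tree bound. The result is
$$\begin{aligned}(G-G_t)(x,y)\ge\frac\lambda3\sum_{z\in Q}t_z\Big\{&G(x,z)G(z,y)-\frac\lambda2\sum_wG(z,w)^2G(w,x)G(w,y)\\&-\frac\lambda3\sum_wt_wG(z,w)\big[G(x,w)G(z,y)+G(x,z)G(w,y)\big]\Big\}.\end{aligned}$$
Insert this in (C1) and use (C3). The leading terms add up to $\lambda\sum_{z\in Q}\prod_iG(x_i,z)$. Every other term is a one-loop graph of the form in (17), with $z\in Q$. Subtracting from $\lambda T$ and taking the infinite-volume limit proves (17).
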